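# Lempel–Ziv Decompression in Linear Time and Compressed Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a string of length $n$, given by its LZ77 parsing with $z$ phrases, can be printed from left to right in $O(n)$ time using $O(z)$ words of memory, over any alphabet. These two bounds were known to be simultaneously achievable only for alphabets of constant size. Our algorithm is deterministic and applies to every bidirectional macro scheme with $z$ phrases. If $c$ letters fit in a machine word, it prints the packed string in $O(n/c+z\log 2c)$ time within the same space, which improves the known time for constant alphabets as well.

## Introduction

A highly repetitive collection often fits in main memory only in compressed form. To scan such data, or to send it to another program, one needs a decompressor whose memory is proportional to the compressed size. The usual decoder for LZ77 [15] does not have this property. A phrase may refer to any earlier position, so the decoder retains all $n$ letters that it has printed. One can instead convert a parsing with $z$ phrases into a grammar [5, 12] and expand the grammar, but this takes $O(z\log(n/z))$ words.

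The best bounds known to us are due to Bille, Ettienne, Gagie, Gørtz, and Prezza [3]. For an alphabet of size $\sigma$ and any $0\le\delta\le 1$, they decompress LZ77 in $O(n\log^{\delta}\sigma)$ time and $O(z\log^{1-\delta}\sigma)$ space. They also achieve $O(n)$ time in $O(z\log\log(n/z))$ space. This leaves open whether $O(n)$ time and $O(z)$ space can be achieved together when the alphabet is not constant.

We answer this question positively. Given any macro scheme [13] with $z$ phrases, of which LZ77 is a special case, our deterministic algorithm prints the encoded string in

$$O(n/c+z\log 2c)\ \text{ time and }\ O(z)\ \text{ words of space},$$

where $c\ge1$ letters are packed in each word. For $c=1$ the time is $O(n)$ over any alphabet. For constant alphabets it is $O(n/\log n+z\log\log n)$, compared with $O(n)$ in [3]. Unlike [3], we do not treat the extraction of selected substrings. Our constants are large, and we have not implemented the algorithm.

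Our algorithm has some resemblance to the construction of the LZ-End parsing in compressed space by Kempa and Kosolobov [8]. In LZ-End, copies are tied to phrase boundaries, so letters can be retrieved in constant time each [9]. The algorithm of [8] passes through a long sequence of such parsings while storing only the current one. This works because all these parsings are small and each is obtained from its predecessor by uniting adjacent phrases. We cannot simply convert the input to LZ-End, since this may enlarge it by a logarithmic factor [4]. Instead, we align the boundaries of phrases and copies gradually, through a sequence of representations of size $O(z)$. An alignment step is undone by uniting adjacent phrases, which takes only $O(1)$ *bits* of advice per phrase. We can therefore walk along the sequence in both directions while storing only one of its members.

Several ingredients are borrowed. We use Euler tours [14], contraction of independent sets as in list ranking [6], and undoing a computation from a record [2]. Our representations are quadratic word equations with known lengths, studied by Robson and Diekert [11]. Our steps are relatives of Rauzy induction [10] and of the reductions used for normal curves and surfaces [1, 7]; Erickson and Nayyeri [7] also run their reduction backwards. What we add is a reduction whose entire record fits in $O(z)$ words and which fragments the text slowly enough for linear-time decoding.

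**Preliminaries.** Let $s$ be a string of length $n$. We write $[i..j]$ for $\{i,\ldots,j\}$, and logarithms are binary. A *macro scheme* partitions $s$ into $z$ *phrases*. Each phrase is either one explicit letter or a reference to another occurrence of the phrase in $s$, called its *source*. The *parent* of a position in a phrase of the second kind is the corresponding position of the source. The parent relation must be acyclic, so it defines a forest whose roots are the explicit letters. An LZ77 parsing, with or without self-references, is a macro scheme. If its phrases carry trailing letters, we count these as separate phrases.

We work in the word RAM with $\Omega(\log n)$-bit words and the usual arithmetic, including division. The output is a write-only stream. We assume that the alphabet has at least two letters.

## Basic Observations

In a macro scheme, many phrases may refer to the same position. We first pass to a representation in which every piece is copied exactly once.

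A *system* consists of variables and equations. Each variable $x$ has an integer length $|x|\ge0$. Each equation has the form $U=V$, where $U$ and $V$ are nonempty sequences of variables of equal total length. Some variables of length 1 are labelled with letters. We require the following.

1. Every variable occurs exactly once in the left sides and exactly once in the right sides.
2. The system is connected, where two variables are adjacent if they occur in a common equation.
3. Exactly one assignment of strings of the prescribed lengths satisfies the equations and the labels.

The strings of this assignment are the *values* of the variables. They are not stored, so a system with $q$ variables occupies $O(q)$ words. Let $N$ denote the total length of the variables, and let $\kappa$ denote $q$ minus the number of equations. A *joint* is a gap between two consecutive variables in a side of an equation. There are exactly $2\kappa$ joints.

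A *script* is a sequence of variables and *skips* $\langle\delta\rangle$, where $\delta\ge0$ is an integer. Its *output* is defined using a counter $a$, initially zero. A skip adds $\delta$ to $a$. A variable $x$ prints its value without the first $\min\{a,|x|\}$ letters and subtracts this number from $a$.

**Lemma 1.** *From a macro scheme for $s$, one can build in $O(z\log(2n/z))$ time and $O(z)$ space a system with one equation, $N=2n$, and $z\le\kappa=O(z)$, together with a script that outputs $s$ and has neither skips nor repeated variables.*

*Proof.* The children of a position $i$ correspond to the phrases whose sources contain $i$. Order them by the starting positions of these sources, breaking ties by phrase number. Define a map $\pi$ on $[1..2n]$ as follows.

- If $i$ has first child $j$, then $\pi(i)=j$. If $i$ is a leaf, then $\pi(i)=n+i$.
- If $i$ has next sibling $j$, then $\pi(n+i)=j$. If $i$ is the last child of $j$, then $\pi(n+i)=n+j$. If $i$ is a root, then $\pi(n+i)=i$.

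Then $\pi$ is a permutation whose cycles are the Euler tours of the trees of the forest.

Sweep $i$ from 1 to $n$, stopping only at the endpoints of sources, and keep the phrases whose sources contain $i$ in a doubly linked list. New phrases are appended at the end. The head link of the list determines $\pi(i)$. For a child $j$ of $i$ lying in a phrase $f$, the successor link of $f$ determines $\pi(n+j)$. While a link is unchanged, the corresponding argument and value of $\pi$ both increase by one with $i$. Each of the at most $2z$ list updates changes $O(1)$ links.

We add a singleton $\{n+i\}$ for every root $i$ and obtain a partition of $[1..2n]$ into $O(z)$ intervals, on each of which $\pi$ is a translation. Every interval lies in $[1..n]$ or in a single phrase shifted by $n$, so there are at least $z+1$ intervals.

Make each interval a variable, and label the root singletons with their letters. The left side of the equation lists the intervals in order. The right side lists them in the order of their images. The equation says that the spelled string of length $2n$ is constant on each cycle of $\pi$. Every cycle has a label, so the only solution spells $ss$. The script lists the intervals that partition $[1..n]$.

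All work takes $O(z)$ time except for sorting $O(z)$ integers of size $O(n)$. Radix sort with base $z+1$ does this in $O(z\log(2n/z))$ time and $O(z)$ space. ∎

To *overlay* an equation, we merge the joints of its two sides in the order of their offsets, placing left joints first in case of ties. The joints cut the equation into *atoms*, some of which may have length zero. Each occurrence of a variable consists of a nonempty sequence of consecutive atoms, which we call its *run*. Thus every atom lies in one left run and one right run. For instance, if $xy=x'y'$ with lengths $3,2$ and $1,4$, the atoms $\alpha,\beta,\gamma$ have lengths $1,2,2$. The left runs are $\alpha\beta$ and $\gamma$, and the right runs are $\alpha$ and $\beta\gamma$.

**Lemma 2.** *The overlay of an equation has the following properties.*

*(a) Two consecutive atoms lie together in exactly one run.*

*(b) A left run and a right run share at most one atom, and this atom is first in at least one of them.*

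*(c) The graph with the runs as vertices and the atoms as edges is a tree.*

*Proof.* The joint between two consecutive atoms belongs to exactly one side, which gives (a). By (a), a shared atom cannot have a predecessor in both runs. Since the intersection of two runs consists of consecutive atoms, (b) follows. The graph in (c) is connected by (a). If the equation has $j$ joints, the graph has $j+2$ vertices and $j+1$ edges. ∎

## Reversible Steps

We transform a system by steps of three kinds. Each step defines a *substitution*, which maps old variables to scripts over the new variables. Skips and unaffected variables are mapped to themselves. The image of a labelled variable will always contain exactly one variable of positive length, and that variable inherits the label.

**Splitting.** Overlay all equations and take the atoms as the new variables. For an old variable $x$, let $L(x)$ and $R(x)$ be the runs of its left and right occurrences. The new equations are $E_x\colon L(x)=R(x)$, one for each $x$. The substitution is $x\mapsto L(x)$. This step increases $q$ by $\kappa$ and preserves $N$.

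**Elimination.** Choose a set $D$ of equations such that no variable has both of its occurrences in equations of $D$. Overlay the equations of $D$ and delete them. Replace the remaining occurrence of each of their variables with the run of that variable. The substitution makes the same replacement. Eliminating an equation whose sides have length $\ell$ decreases $q$ by one and $N$ by $\ell$.

**Shortening.** This step is applied only immediately after a splitting. By Lemma 2(b), each equation then has at most one variable $m$ that occurs on both sides. Up to exchanging the sides, such an equation reads

$$u\,m\,X=m\,Y,$$

where $u$, $X$, $Y$ are possibly empty sequences of other variables. Let $d$ be the total length of $u$. We call $m$ a *loop* if $|m|\ge d$. No variable of $u$, $X$, or $Y$ is a loop.

For a loop with $d>0$, put $j=\lfloor |m|/d\rfloor\ge1$. The step replaces some of these loops $m$ by variables $m'$ of length $|m|-kd$, each in one of two ways:

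- *unrolling*, with $k=\lceil j/2\rceil$ and $m\mapsto u^k m'$;
- *folding*, allowed if $j\ge2$, with $k=\lfloor j/2\rfloor$ and $m\mapsto m'\langle\delta\rangle m'$, where $\delta=2|m'|-|m|$.

Since $|m|<(j+1)d$, both ways remove at least a quarter of the length of $m$. In a folding, $0\le\delta<2d$ and $\delta\le|m'|$.

**Lemma 3.** *Each step turns a system into a system with the same $\kappa$, and its substitution preserves the output of every script.*

*Proof.* Condition 1 and the invariance of $\kappa$ follow from the definitions. Shortening does not affect connectivity. In the other two steps, every run lies within a new equation, so the atoms of an overlaid equation are connected by Lemma 2(a). The two old occurrences of a variable $x$ remain linked, through $E_x$ in a splitting and through the image of $x$ in an elimination. This gives condition 2.

In a splitting or an elimination, cutting the old values into atoms gives a solution of the new system. Conversely, concatenating along runs maps the new solutions injectively to old solutions. Hence condition 3 holds, and each variable has the same value as its image.

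In a shortening, the value of $m$ is a prefix of that of $um$, and hence of $uuu\cdots$. So $m=u^km'$, where $m'$ is both a suffix and a prefix of $m$. For any values with $m=u^km'$, cancelling $u^k$ shows that $umX=mY$ is equivalent to $um'X=m'Y$. Since $m$ occurs in no other equation, condition 3 follows, and unrolling preserves the output.

Finally, the prefix $m'$ and the suffix $m'$ of a folded loop overlap in $\delta$ letters. Suppose that the counter equals $a$ before $m'\langle\delta\rangle m'$. If $a\le|m'|$, the skip removes exactly this overlap. If $a>|m'|$, the first copy prints nothing and the second starts with the counter $a-(|m|-|m'|)$. In both cases the printed letters and the final counter are the same as for $m$. ∎

Storing one pointer per variable for every step would exceed our space bound. To avoid pointers, we give the variables numbers that can be recomputed from the system itself. One variable is distinguished as the *root*, and the others are numbered by a breadth-first search from it. When the search processes a variable, it scans the equation of its left occurrence and then that of its right occurrence, omitting equations scanned before. It numbers new variables in reading order. The search takes $O(q)$ time and reaches all variables by condition 2. The numbering does not depend on the layout of the system in memory.

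After a splitting or an elimination, the new root is the first variable in the image of the old root. A shortening keeps the root, with $m'$ taking the place of $m$.

**Lemma 4.** *A step applied to a system with $q$ variables has a record of $O(q)$ bits, computable in $O(q)$ time, such that either of the two numbered systems can be computed from the other and the record in $O(q)$ time and space. Within the same bounds, one can tabulate the substitution so that any symbol of any image is accessible in $O(1)$ time.*

*Proof.* The record holds $O(1)$ bits for each variable of either system, listed in the order of their numbers. To repeat the step, it suffices to know the set $D$, marked on the first variables of its left sides, or the treatment of each loop. The images are stored in arrays, with $u^km'$ represented by $u$, $k$, and $m'$. It remains to undo the step.

By Lemma 2(a), an atom follows another in an overlaid equation if and only if it does so in some run. Thus, given all left and right runs, we can chain the atoms and recover the overlaid equations in linear time. Each run is then united into one occurrence, whose length is the sum of the lengths of its atoms.

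After a splitting, the runs are exactly the sides of the new equations, and the two sides of one equation are the two occurrences of one old variable. The old root is the variable whose left run contains the new root. No advice is needed.

For an elimination, we record which new variables are atoms and which of their occurrences begin a run. This identifies all runs. Those found in right sides are the left runs of the deleted equations, and vice versa. Uniting the runs restores the surviving equations, and chaining the atoms restores the deleted ones. If the new root is an atom, one more bit tells which of its two runs is the old root.

A shortening changes only the lengths of loops, so $u$ and $d$ can be read from the new system. For each shortened loop we record $k-\lfloor|m'|/d\rfloor\in\{-1,0,1\}$. This determines $k$ and hence $|m|$. ∎

## Algorithm

We shrink the system until all its values fit in $O(z)$ words, and then we execute the resulting script. The intermediate scripts are too long to store, so they will be generated in portions. For this to take linear time, their sizes must be bounded by a geometric series. We ensure this by postponing work on variables that occur often in the script.

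The *weight* of a variable is its number of occurrences in the current script. Let $M$ be the maximum weight and $F$ the sum of the weights. Let $A$ be the sum of weight times length over all variables. No step decreases $F$ or $A$. The weights can be updated in $O(q)$ time per step without access to the script.

A *round* has integer parameters $\lambda\ge1$, $T\ge1$, and $J\ge2$. It consists of four steps.

1. Split.
2. Shorten every loop with $d>0$ and weight at most $T/J$. Unroll it if $j<J$, and fold it otherwise. Call a variable *light* if it was not a loop and its weight after this step is at most $T$.
3. Split again.
4. Eliminate the equations $E_x$ for a set of light variables $x$ that carries at least a quarter of $\sum_{x\text{ light}}(|x|+\lambda)$.

**Lemma 5.** *If $\kappa\ge1$, a round can be performed in $O(q)$ time. With primes denoting the quantities after the round,*

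$$M'\le M+3T,\qquad F'\le F+4\kappa(M+2T),\qquad A'\le(1+2/J)A,$$

$$N'+\lambda q'\le\tfrac34(N+\lambda q)+3\kappa\lambda+(\lambda F'+JA')/T.$$

*The round adds at most $F'$ skips to the script.*

*Proof.* We first find the set for step 4. The two occurrences of a light variable $x$ either lie in different equations or start at offsets $0$ and $d>|x|$ of one equation. So they share no atom in step 3.

Form a multigraph on the light variables, with an edge for every atom that lies in runs of two of them. By Lemma 2(c), any $t\ge1$ vertices span at most $2t-1$ edges. Hence every nonempty subgraph has a vertex of degree at most 3. Removing such vertices one at a time and colouring in the reverse order gives a proper 4-colouring in $O(q)$ time. The equations $E_x$ of one colour class can be eliminated together, and we take the class with the largest sum of $|x|+\lambda$.

*The weights.* A splitting gives each atom of $L(x)$ the weight of $x$. It therefore preserves the maximum weight and adds at most $\kappa$ times this maximum to $F$.

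An unrolling adds at most $kT/J\le T$ to the weight of each variable of $u$, and a variable occurs in at most two equations. A folding produces a variable of weight at most $2T/J\le T$. So all weights are at most $M+2T$ after step 2. Each shortened loop has a nonempty $u$, and each variable of $u$ is followed by a joint. Hence step 2 adds at most $2\kappa T$ to $F$.

In step 4, an atom receives the sum of the weights of one left variable and one right variable of some $E_x$. The left variable has the weight of $x$, which is at most $T$. Thus $M'\le M+3T$. Each joint of an eliminated equation lengthens one run by one atom, so this step adds at most $2\kappa(M+2T)$ to $F$. The four increments of $F$ sum to at most

$$\kappa M+2\kappa T+\kappa(M+2T)+2\kappa(M+2T)=4\kappa(M+2T).$$

Only folding changes $A$ or creates skips. Each occurrence of a folded loop $m$ creates one skip and adds $\delta<2d\le2|m|/J$ to $A$. This gives the bounds on $A'$ and on the skips.

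*The size of the system.* Put $\Psi=N+\lambda q$. After step 1, the sum of $|x|+\lambda$ over all variables equals $\Psi+\kappa\lambda$. Write it as $G+H$, where $G$ consists of the lengths of the loops to be shortened and the terms $|x|+\lambda$ of the light variables. Steps 2 and 4 remove at least $G/4$, and step 3 adds $\kappa\lambda$. Therefore

$$N'+\lambda q'\le\tfrac34(\Psi+\kappa\lambda)+\kappa\lambda+H/4.$$

It remains to bound $H$. The equation of a loop has a joint: otherwise it is $m=m$, and connectivity gives $\kappa=0$. So there are at most $2\kappa$ loops, and their terms $\lambda$ contribute at most $2\kappa\lambda$.

If a loop has $d=0$, the equations do not constrain its value. By condition 3 its length is then at most 1. The lengths of these loops contribute at most $2\kappa\le2\kappa\lambda$.

At most $F'/T$ variables are neither loops nor light. These variables, and the unshortened loops with $d>0$, have weights greater than $T/J$ after step 2. Their total length is thus at most $JA'/T$. Altogether $H\le4\kappa\lambda+(\lambda F'+JA')/T$, which gives the last inequality. ∎

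**The phases.** Start with the system and the script of Lemma 1, choosing the root arbitrarily. A *phase* consists of five rounds with the same parameters. Let $K\ge0$ be the least integer such that $\kappa c\,4^K\ge n$. For $i=K,K-1,\ldots,1$, we perform the *main phase* $i$ with

$$\lambda=c\,4^i,\qquad T=2^{2K-i},\qquad J=2^i.$$

We call the system reached after these phases the *base*.

We then perform *auxiliary phases*, which serve only to find the values of the base. They use the empty script, so all weights are zero. Their parameters are $T=1$, $J=2$, and successively $\lambda=c,\lceil c/4\rceil,\lceil c/16\rceil,\ldots,1$. Throughout, we keep only the current system, its weights, the initial script, and the records of all steps.

**Lemma 6.** *Every system in this process has $O(z)$ variables. The base has total length $O(zc)$, and the last system has total length $O(z)$. Every script of the main phase $i$ has $O(n/(c2^i))$ symbols.*

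*Proof.* Initially $M=1$, $F\le\kappa+1$, and $A=n$. The parameter $T$ doubles from one main phase to the next. Summing the increments in Lemma 5 gives, for the current value of $T$, first $M=O(T)$, then $F=O(\kappa T)$, and then $O(\kappa T)$ skips in total. If $K\ge1$, its minimality gives $\kappa4^K<4n/c$. Hence $\kappa T=O(n/(c2^i))$, which proves the claim about scripts.

Next, $A\le n\prod_{i\ge1}(1+2^{1-i})^5=O(n)$. In the main phase $i$ this implies $JA/T=O(n4^{i-K})=O(\kappa\lambda)$. In the auxiliary phases $F=A=0$. So by Lemma 5, in every round the quantity $\Phi=N/\lambda+q$ satisfies

$$\Phi'\le\tfrac34\Phi+O(\kappa),$$

with an absolute constant in the last term.

Between phases, $\lambda$ decreases by a factor of at most 4. From the start of one phase to the start of the next, $\Phi$ therefore becomes at most

$$4(3/4)^5\,\Phi+O(\kappa)=\tfrac{243}{256}\,\Phi+O(\kappa).$$

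Initially $\Phi\le3\kappa+1$. Thus $\Phi=O(\kappa)=O(z)$ between any two rounds, and within a round $q$ grows by at most $2\kappa$. The bounds on the lengths follow by taking $\lambda=c$ and $\lambda=1$. ∎

There are $O(K+\log2c)$ steps. Each takes $O(z)$ time and has a record of $O(z)$ bits, which we pad to a common length. Since $K=O(\log n)$ and $c$ is at most the word size, all records together fit in $O(z)$ words. By Lemma 4, we can now move from any system of the sequence to either neighbour in $O(z)$ time. The weights are no longer needed.

**The values of the base.** The variables of the last system contain $O(z)$ letter positions in total. Join two positions if an equation aligns them. By condition 3, each connected component contains a labelled position, so a graph search finds all values in $O(z)$ time.

We then undo the auxiliary steps, keeping the values of the current system as packed strings. Undoing a splitting or an elimination concatenates values along runs. To undo a shortening, note that $kd\le d+|m'|$. So the value of $m$ consists of the first $kd$ letters of $um'$ followed by $m'$. No step increases $N$, so all these systems have total length $O(zc)$. Each step is thus undone in $O(q+N/c)=O(z)$ time and space. We store the values of the base permanently.

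**Decoding.** Let $\Sigma_0,\ldots,\Sigma_\tau$ be the systems up to the base, where $\tau=20K$. Let $w_0,\ldots,w_\tau$ be their scripts, and let $h_t$ be the substitution with $w_t=h_t(w_{t-1})$. We terminate the scripts with a symbol $\#$ that every substitution preserves. Assume for now that $K\le z$.

For a step $t$ of the main phase $i$, we keep a queue $Q_t$ of capacity $b_t=\lceil z/i^2\rceil$. It holds the symbols of $w_t$ that have been generated but not yet consumed. We also keep the number $pos_t$ of symbols already generated from the image of the first element of $Q_{t-1}$. Initially $Q_0$ holds all of $w_0$, the other queues are empty, and $pos_t=0$. The following function is called when $Q_t$ is empty and the current system is $\Sigma_t$.

```
function fill(t)
1:  tabulate h_t
2:  repeat
3:      if Q_{t-1} is empty then
4:          move to Σ_{t-1};  fill(t-1);  move to Σ_t;  tabulate h_t
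5:      x ← first element of Q_{t-1};  pos_t ← pos_t + 1
6:      append symbol number pos_t of h_t(x) to Q_t
7:      if it was the last symbol of h_t(x) then
8:          remove x from Q_{t-1};  pos_t ← 0
9:  until Q_t has b_t elements or # has been appended
```

All calls share one system and one substitution table. The variable numbers in the queues remain valid because every return to $\Sigma_t$ restores the same numbering. By induction on $t$, successive calls of `fill(t)` produce successive portions of $w_t$.

The main loop takes symbols from $Q_\tau$, refilling it when necessary, until it meets $\#$. It executes them using the stored values of the base. By Lemmas 1 and 3, the output is $s$.

| Structure | Words |
|---|---|
| current system and one substitution table | $O(z)$ |
| records of all steps | $O(z)$ |
| packed values of the base | $O(z)$ |
| queues, counters $pos_t$, recursion stack | $O(z+\sum_{i=1}^{K}\lceil z/i^2\rceil)=O(z)$ |

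*Table 1: Memory used during decoding when $K\le z$.*

A call of `fill(t)` spends $O(1)$ time per generated symbol. We also charge it $O(z)$ time for its line 1 and for the work in line 4 of its caller. Every call except the last generates $b_t$ symbols. By Lemma 6, all calls together take

$$\sum_{i=1}^{K}O\!\left(\frac{n}{c2^i}+z\left(\frac{n}{c2^i}\cdot\frac{i^2}{z}+1\right)\right)=O(n/c+zK)$$

time. The script $w_\tau$ has $O(n/c+z)$ symbols, and a symbol that prints $\ell$ letters takes $O(1+\ell/c)$ time. So the main loop adds $O(n/c+z)$.

**The case $K>z$.** Here even one word per step may be too much. Let $t_0$ be the last step of the main phase $z+1$. We keep the queues above for the $O(z)$ steps after $t_0$. We implement `fill(t₀)` differently, so that each call delivers the next single symbol of $w_{t_0}$.

Consider the forest whose nodes at depth $t\le t_0$ are the symbols of $w_t$, and in which the children of a symbol form its image. All leaves have depth $t_0$. We traverse this forest depth-first, pausing at each leaf, and keep $\Sigma_t$ as the current system while at depth $t$. The position in $w_0$ takes one word.

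The path to the current node is kept in a bit-packed stack. A skip or $\#$ has a single child and needs only a flag. For a variable, we store its number and the position of the current child in its image. This takes $O(\log2z)$ bits, unless the child lies in the part $u^k$ of an unrolled loop. In that case we also store the number of the current copy of $u$, using a self-delimiting code of $O(\log2k)$ bits.

Let $m_1,\ldots,m_r$ be the loops on the path for which this happens, and let $k_1,\ldots,k_r$ be their exponents. Lengths do not increase along a path, and $kd\le|m|$ for every shortened loop. Hence $|m_{p+1}|\le|m_p|/k_p$ for $p<r$, and $k_r\le|m_r|$. It follows that $k_1\cdots k_r\le2n$. The stack thus has $O(K\log2z+\log n)$ bits, which fit in $O(z)$ words.

In the main phase $i>z$, an unrolled loop has $k<2^i$. A node of this phase therefore costs $O(z+i)=O(i)$ time, even if the stack is processed bit by bit. This also covers the $O(z)$ time charged to each call of `fill(t₀)`. By Lemma 6, the traversal takes $\sum_{i>z}O(i\cdot n/(c2^i))=O(n/c)$ time.

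In both cases the algorithm uses $O(z)$ words. Including the construction of Lemma 1 and all phases, its time is

$$O\big(z\log(2n/z)+zK+z\log2c+n/c\big).$$

We have $zK=O(n/c)$ by the choice of $K$, and $z\log(2n/z)=z\log2c+z\log\frac{n}{zc}\le z\log 2c+O(n/c)$. Hence every macro scheme with $z$ phrases is decompressed in $O(n/c+z\log2c)$ time and $O(z)$ words. With $c=1$, LZ77 is decompressed in $O(n)$ time and $O(z)$ words over any alphabet.
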